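# The discrete Painlevé VI equation is Painlevé VI to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract**

The three-point mapping $q$-P$_{\rm VI}$ of Grammaticos and Ramani has P$_{\rm VI}$ as its continuous limit. We prove that the two equations are conjugate to all orders in the step, with unchanged parameters. The conjugating series is canonical, has rational coefficients, and is regular through the movable singularities. For every value of the parameters it diverges, with Gevrey order exactly one. Its truncation near the least term transforms solutions of P$_{\rm VI}$ into solutions of $q$-P$_{\rm VI}$ with an exponentially small error. The formal result extends to the asymmetric equation, whose additional parameters are absorbed by the transformation.

---

A discrete Painlevé equation traditionally takes its name from the differential equation to which it tends when the step goes to zero. Discrete forms of the first five equations were given in [1]. Jimbo and Sakai [2] obtained the sixth as a two-component system, and Grammaticos and Ramani [3] then found the one-component mapping that is our subject. Sakai's classification [4,5] later explained all these equations through rational surfaces, the discrete counterparts of Okamoto's spaces of initial conditions [6]. The mapping of [3] belongs to the family with symmetry $E_7^{(1)}$.

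Much less is known about the limit itself. In [3] it is computed at leading order. For the Jimbo–Sakai system, Dreyfus and Heu [7] showed that Sakai's surface degenerates to Okamoto's, and Joshi, Mazzocco and Roffelsen [8] found the limit of the monodromy surface. These are again leading-order results. Higher orders were used by Conte and Musette [9] as an integrability test, and studied by Lustri and King [10] for discrete P$_{\rm I}$ through exponential asymptotics. In such expansions each correction solves a linearised equation, so one expects new quadratures at every order. Yet Bornemann [11] found that the first corrections to the Tracy–Widom law, which involves one special solution of P$_{\rm II}$, are combinations of derivatives of the limit.

We shall prove that for $q$-P$_{\rm VI}$ no quadrature is needed, at any order and for any solution. We first construct the transformation to P$_{\rm VI}$, then determine the growth of its coefficients, and deduce exponentially accurate estimates. The asymmetric equation is treated at the end. Several ideas are borrowed. That Okamoto's space determines the equation goes back to [12,13], and our construction is an explicit instance of the principle that symplectic deformations are governed by periods [14]. The expansions at $z=0$ are of the kind introduced by Jimbo [15] and Mano [16]. The truncation argument is that of [17,18].

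The equation of [3] is
$$\frac{(x\bar x-z\bar z)(x\underline x-z\underline z)}{(x\bar x-1)(x\underline x-1)}=\frac{(x-az)(x-z/a)(x-bz)(x-z/b)}{(x-c)(x-1/c)(x-d)(x-1/d)},\tag{1}$$
where $z=z_0\lambda^n$ and bars denote the shifts $n\to n\pm1$. As in [3] we put $\lambda=e^\epsilon$, $a=-e^{\epsilon\alpha}$, $b=e^{\epsilon\beta}$, $c=-e^{\epsilon\gamma}$, $d=e^{\epsilon\delta}$. Here $\epsilon$ is small and complex, and $\alpha,\beta,\gamma,\delta$ are arbitrary. We describe the pair $(\underline x,x)$ by midpoint variables:
$$x=Xe^{\epsilon u/2},\qquad \underline x=Xe^{-\epsilon u/2},\qquad t=z\lambda^{-1/2},\qquad Y=t/X.\tag{2}$$
Let $P_{cd}(x)$ be the denominator of the right-hand side of (1), and define $P_{ab}$ likewise. Then (1) is the mapping $\phi$ given by $\bar t=\lambda t$, $\bar X=Xe^{\epsilon(u+\bar u)/2}$ and
$$e^{\epsilon(\bar u-u)}=\frac{(1-X^2)(1-\bar X^2)}{P_{cd}(x)}\,\frac{P_{ab}(z/x)}{(1-Y^2)(1-\bar Y^2)}.\tag{3}$$

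Put $\Delta=1-t^2$ and $D=(1-X^2)(1-Y^2)$, and let a dot denote $t\,d/dt$. The continuous limit is $\dot X=uX$ together with
$$\frac{\Delta}{D}\dot u=\frac{Y^2(1-u)^2}{(1-Y^2)^2}-\frac{X^2u^2}{(1-X^2)^2}+\frac{\alpha^2Y}{(1+Y)^2}-\frac{\beta^2Y}{(1-Y)^2}-\frac{\gamma^2X}{(1+X)^2}+\frac{\delta^2X}{(1-X)^2}.\tag{4}$$
This is equation (2) of [3]. It becomes the canonical P$_{\rm VI}$ for $w(\zeta)$ under $t=(1+\sqrt\zeta)/(1-\sqrt\zeta)$, $X=(\sqrt\zeta+w)/(\sqrt\zeta-w)$, and its singular values are $X=\pm1,\pm t$. We call $L$ the corresponding vector field, with $Lt=t$.

To describe the phase spaces we introduce
$$H_0=\frac{X^2u^2}{1-X^2}+\frac{(1-u)^2}{1-Y^2}-\frac{2\delta^2X}{1-X}+\frac{2\gamma^2X}{1+X}-\frac{2\beta^2}{1-Y}-\frac{2\alpha^2}{1+Y}$$
and $H_\infty=H_0+2u-1+2(\alpha^2+\beta^2-\gamma^2-\delta^2)$. The variables $p=\Delta u$ and $K=\Delta H_0$ satisfy
$$DK=p^2-2(1-X^2)p+\Delta Q,\tag{5}$$
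where $Q$ is a polynomial of degree two in $X,Y,t$, once $XY=t$ is used.

The continuous phase space $M$ lies over $t\ne0,\pm1$ and consists of three patches. The main patch is the smooth part of (5), and it contains the singular values. The other two cover the *ends* $X=\infty$ and $X=0$. Their coordinates are $(r,\nu,t)$, where $\nu=rp$, and $r=1/X$ or $r=1/Y$ respectively. The fibres of $M$ are Okamoto's spaces, apart from a curve of singular solutions that is omitted when a parameter vanishes. They carry the symplectic form
$$\omega=\frac{dp\wedge dX}{XD}.$$

The discrete phase space has the same main patch, through (2). At the ends its coordinates are
$$\hat r=r\cosh\frac{h\nu}{2r},\qquad \hat\nu=\frac{2r}{h}\sinh\frac{h\nu}{2r},\qquad h=\frac{\epsilon}{\Delta}.\tag{6}$$
Up to factors depending on $t$, these are the mean and the difference quotient of $1/x,1/\underline x$, or of $x,\underline x$. Adjoining $\epsilon$ as a coordinate, we obtain a germ of manifold $\mathbb M$ along $M=\{\epsilon=0\}$.

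A *regular formal map* $\Psi:M\to\mathbb M$ expresses the coordinates of each patch of $\mathbb M$ as power series in $\epsilon$, compatibly on overlaps. It must reduce to the identity at $\epsilon=0$, and its coefficients must be rational and holomorphic on the corresponding patch of $M$. We write $\Psi(X)$, $\Psi(u)$, etc. for these series. The following three statements hold for all $\alpha,\beta,\gamma,\delta$.

**(I)** *There is exactly one regular formal map $\Psi$ preserving $t$ and $\omega$, and it satisfies*
$$\phi\circ\Psi=\Psi\circ e^{\epsilon L}.\tag{7}$$
*In particular there are functions $R_n$, rational in $X,t$, polynomial in $u,\alpha^2,\beta^2,\gamma^2,\delta^2$ and holomorphic on the main patch, such that for every solution of P$_{\rm VI}$ the series*
$$x(z)=X\exp\Big(\sum_{n\ge1}\epsilon^{2n}R_n\Big)\Big|_{t=z}\tag{8}$$
*solves (1) to all orders. The first of them is*
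$$R_1=-\frac{\dot u}{8}-\frac1{24}\left[\Big(u-\frac{Y^2(1-X^2)}{\Delta}\Big)H_0+\Big(u-\frac{1-X^2}{\Delta}\Big)H_\infty\right].\tag{9}$$

**(II)** *On compact subsets of each patch, the coefficient of $\epsilon^n$ in $\Psi$ is bounded by $C^{n+1}n!$, and on those of the main patch $|R_n|\le C^n(2n)!$. This order is exact: on every nonempty open subset of the main patch, $\limsup_n(\sup|R_n|/(2n)!)^{1/n}>0$.*

**(III)** *Let $\mathcal C\subset M$ be compact, and fix $T>0$ and finitely many charts covering $\mathcal C$. There are $C,\mu,\mu'>0$ such that the following holds for small $\epsilon$. Let $\Psi_*$ be $\Psi$ truncated at order $\lfloor\mu'/|\epsilon|\rfloor$ in any of these charts. Suppose that the points $\mathbf m_j=e^{j\epsilon L}\mathbf m_0$ of a solution of P$_{\rm VI}$ lie in $\mathcal C$ for $0\le j\le J\le T/|\epsilon|$. Then the exact orbit of (1) issued from $\Psi_*(\mathbf m_0)$ satisfies*
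$$\operatorname{dist}\big(\phi^j\Psi_*(\mathbf m_0),\,\Psi_*(\mathbf m_j)\big)\le Ce^{-\mu/|\epsilon|},\qquad 0\le j\le J.$$

The distance in (III) refers to any Hermitian metric on $\mathbb M$. The solution may pass through its movable singularities any number of times.

We begin with a form of singularity confinement that is uniform in the step: *$\phi$ is holomorphic on $\mathbb M$, is the identity on $M$, and preserves $\omega$.* Equation (1) has the symmetry $x\to-x$, which exchanges $\alpha$ with $\beta$ and $\gamma$ with $\delta$. It also has the symmetry $x\to z/x$, which exchanges $(X,u,H_0,\alpha,\beta)$ with $(Y,1-u,H_\infty,\gamma,\delta)$. Both act holomorphically on $\mathbb M$, so two cases suffice.

First let $X\neq\pm1,\pm t,\infty$. Then $x$, $z$ and $v=(x-\underline x)/\epsilon$ are coordinates. The function $\Phi(x,y,t)=x^{-1}\log[(1-xy/t^2)/(1-xy)]$ is holomorphic near $y=x$, including at $x=0$. Equation (1) reads
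$$\Phi(x,\bar x,\lambda t)+\Phi(x,\underline x,t)=x^{-1}\log({\rm rhs}/z^4),$$
and the right-hand side is also holomorphic at $x=0$. Putting $\bar x=x+\epsilon\bar v$ and dividing by $\epsilon$, we get
$$\frac{z^2-1}{(1-x^2)(z^2-x^2)}\,(\bar v-v)=O(\epsilon).$$
By the implicit function theorem $\bar v$ is holomorphic, and it equals $v$ at $\epsilon=0$.

Next, near $X=1$, we replace $X$ and $K$ by $\ell=\log X$ and $s=(u^2/4-\delta^2)/\ell$. We have
$$(\log x)^2-\epsilon^2\delta^2=\ell(\ell+\epsilon u+\epsilon^2s)=\bar\ell(\bar\ell-\epsilon\bar u+\epsilon^2\bar s).$$
The only factors of (3) that can vanish are $(1-X)(1-\bar X)$ and $(x-d)(x-1/d)$. Hence (3) has the form $\ell\bar\ell=((\log x)^2-\epsilon^2\delta^2)(1+\epsilon Z)$, with $Z$ holomorphic in $\ell,u,\bar u,t,\epsilon$. Using $\bar\ell=\ell+\epsilon(u+\bar u)/2$ we find
$$\frac{\bar u-u}{2}=\epsilon s+(\ell+\epsilon u+\epsilon^2s)Z,\qquad \bar s=s+(u+\epsilon s)Z+\frac{\ell Z^2}{1+\epsilon Z}.\tag{10}$$
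The first equation determines $\bar u$ holomorphically near $\ell=\epsilon=0$, and the second then gives $\bar s$. At $\epsilon=0$ the mapping is the identity, by the first case and continuity.

As for $\omega$, write the left-hand side of (1) as $I_+I_-$, where $I_-=(X^2-t^2)/(X^2-1)$. At fixed $t$ we have $d\log x\wedge d\log I_-=\epsilon\omega$. The product $I_+I_-$ is a function of $x$, and $x\bar x$ is a function of $I_+$. So each of the steps $(x,I_-)\to(x,I_+)\to(\bar x,I_+)$ reverses the sign of this form, and $\phi$ preserves it.

The algebraic core of the proof is a Mittag-Leffler property of $M$. Let $\mathbf k=\mathbb C[\alpha^2,\beta^2,\gamma^2,\delta^2,t]$ and $\mathcal A=\mathbf k[X,Y,p,K]$. By (5) and $XY=t$, a basis of $\mathcal A$ over $\mathbf k$ is formed by the monomials $X^jp^eK^m$ and $Y^jp^eK^m$ with $e=0,1$. Give weight 1 to $t,X,Y$ and weight 2 to $p,K$, and let $\mathcal A_N$ consist of the polynomials of weight at most $N$.

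At each end we expand in $\mathcal F=\mathbf k((r))[\nu]$, whose regular elements form $\mathcal B=\mathbf k[[r]][\nu]$. There $\nu$ has weight 1 and $r$ has weight $-1$. With $\Omega=\Omega(r^2)=(1-r^2)(1-t^2r^2)$, equation (5) gives
$$-\Omega K=\nu^2+2(1-r^2)\frac{\nu}{r}+\Delta r^2Q\quad(X=\infty),\qquad -\Omega K=\nu^2-2(1-t^2r^2)r\nu+\Delta r^2Q\quad(X=0).\tag{11}$$
In both cases $r^2Q$ is regular, and expansion does not increase weights.

*Any two polar parts of weight at most $N$, one at each end, are the polar parts of an element of $\mathcal A_N$. An element of $\mathcal A$ without polar parts lies in $\mathbf k$. The same holds when $t$ and the parameters are given numerical values.*

To see this, order the polar monomials first by their degree in $\nu$ and then by the order of the pole. By (11), the leading polar terms of the basis elements are as follows, up to sign and with $j\ge1$.

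| element | at $X=\infty$ | at $X=0$, in the same degree in $\nu$ |
|---|---|---|
| $X^jK^m$ | $r^{-j}\nu^{2m}$ | none |
| $X^jpK^m$ | $r^{-j-1}\nu^{2m+1}$ | none |
| $pK^m$ | $r^{-1}\nu^{2m+1}$ | $r^{-1}\nu^{2m+1}$ |
| $K^{m+1}$ | $2(m+1)r^{-1}\nu^{2m+1}$ | none |

The elements $Y^jK^m$ and $Y^jpK^m$ behave like the first two rows with the ends exchanged. Thus the basis elements other than 1 have a triangular matrix of polar parts, whose diagonal blocks are constant and invertible. Each element has the same weight as its leading polar term. This proves the claim.

A first consequence is rigidity: *a regular formal map of $M$ into itself that preserves $t$ and $\omega$ is the identity.* Otherwise its first nontrivial coefficient is a regular symplectic vector field, nonzero on some fibre. Contracting it with $\omega$ gives a closed regular one-form on that fibre. Away from $X=0,\infty,\pm1,\pm t$, this form can be written
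$$df+\sum_j c_j\,\frac{dX}{X-X_j},\qquad X_j\in\{0,\pm1,\pm t\},$$
with $f$ rational. Above each $X_j$ the fibre contains a curve, and integration along a small loop around it gives $c_j=0$. So $f$ has no poles. The surface (5) is a hypersurface with isolated singularities, hence normal, and therefore $f\in\mathcal A$. Since $f$ has no polar parts it is constant, a contradiction. This proves the uniqueness in (I).

We now construct $\Psi$. The Poisson bracket of $\omega$ is $\{f,g\}=XD(f_pg_X-f_Xg_p)$, with derivatives taken at fixed $t$. We have $\{p,X\}=XD$ and $\{K,X\}=2X(p-1+X^2)$, and differentiating (5) gives $\{K,p\}\in\mathcal A_4$. Hence
$$\{\mathcal A_N,\mathcal A_{N'}\}\subset\mathcal A_{N+N'},\qquad \{\mathcal A_N,X\}\subset X\mathcal A_N.\tag{12}$$
At the ends $\{\nu,r\}=\pm\Omega$, with the upper sign at $X=\infty$.

The coordinates (6) satisfy $d\hat r\wedge d\hat\nu=dr\wedge d\nu$ and $r^2=\hat r^2-h^2\hat\nu^2/4$. Therefore the substitution
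$$G(r)=\hat r,\qquad G(\nu)=\int_0^{\hat\nu}\frac{\Omega(\hat r^2)\,dv}{\Omega(\hat r^2-h^2v^2/4)}$$
is an automorphism of $\mathcal F[[h]]$ preserving $\omega$. The pair $G(r),G(\nu)$ is another regular system of coordinates on $\mathbb M$. Moreover $G$ is even in $h$, and it does not increase weights if $h$ is given weight $-2$.

Call an automorphism *exact* if it changes the form $\nu\,dr/\Omega$ by an exact differential. Exact automorphisms form a group, which contains every $\exp(h^n\{f,\cdot\})$. It also contains $G$. Indeed $G$ changes this form by a closed form that vanishes on $\nu=0$, and such a form is integrated by a quadrature in $\nu$.

We seek $\Psi$ as a product of factors $\exp(h^n\{f_n,\cdot\})$ with $f_n\in\mathcal A_{2n}$. At each end we also seek a similar product $S$, with generators in $\mathcal B$, such that $\Psi G=S$. Suppose that at each end
$$S^{-1}\Psi G=1+h^n\mathcal V+O(h^{n+1}).$$
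The left-hand side is exact and does not increase weights. So $\mathcal V=\{F,\cdot\}$ for some $F\in\mathcal F$ of weight at most $2n$. By the Mittag-Leffler property there is one $f_n\in\mathcal A_{2n}$ for which $F+f_n\in\mathcal B$ at both ends. Multiply $\Psi$ on the left by $\exp(h^n\{f_n,\cdot\})$, and $S$ by $\exp(h^n\{F+f_n,\cdot\})$. This removes the term of order $n$.

In the limit, $\Psi(\hat r)$ and $\Psi(\hat\nu)$ lie in $\mathcal B[[h]]$, so $\Psi$ is regular. Only even $n$ occur. By (12),
$$\Psi(X)=Xe^{\psi},\qquad \Psi(Y)=Ye^{-\psi},\tag{13}$$
and the coefficients of $h^n$ in $\psi$ and $\Psi(p)$ lie in $\mathcal A_{2n}$ and $\mathcal A_{2n+2}$ respectively.

The conjugacy now follows from rigidity. The map $\Psi^{-1}\circ\phi\circ\Psi$ is a regular formal map of $M$. It multiplies $t$ by $\lambda$, preserves $\omega$ on the fibres, and begins with $1+\epsilon L$. Hence $L$ is regular on $M$, and its flow preserves $\omega$ on the fibres. Composing the map with $e^{-\epsilon L}$ we obtain the identity, which is (7).

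Along a solution of P$_{\rm VI}$, equation (7) says that $\Psi$ produces a pair $\big(x(t\lambda^{-1/2}),x(t\lambda^{1/2})\big)$, where $x$ is a formal solution of (1). The mean of the two logarithms is $\log X+\psi$. Thus
$$\log x=\operatorname{sech}(\epsilon L/2)\,(\log X+\psi),\tag{14}$$
which gives (8).

At the first step of the construction $F=\pm\nu^3/(24r\Omega)$. From (11), $\Delta H_\infty=-\nu^2+O(r)$ at $X=\infty$, and $\Delta H_0=-\nu^2+O(r)$ at $X=0$. The difference $\Delta H_\infty-\Delta H_0$ is $2\nu/r$ plus an element of $\mathbf k$. We may therefore take $f_2=-\Delta^2H_0H_\infty/48$, so that
$$\Psi=1-\frac{\epsilon^2}{48}\{H_0H_\infty,\cdot\}+O(\epsilon^4).$$
Inserting this in (14) yields (9) and completes the proof of (I).

We turn to the size of the coefficients. Call a series in $\epsilon$ *Gevrey* if it satisfies the bound $C^{n+1}n!$ on compact sets. Gevrey series are closed under products and substitution. This follows from Taylor's formula, Cauchy's estimates and the submultiplicativity of the norm $\sum\sup|f_n|\rho^n/n!$. We shall prove that $\Psi$ is Gevrey near one point above $t=0$, and then spread the estimate by means of the weights.

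Near $X=Y=0$, equation (3) gives $\bar u=u+\epsilon\kappa$, where $\kappa(X,Y,u,\epsilon)$ is holomorphic and vanishes at $X=Y=0$. For $|\sigma-\frac12|\le\frac14$ we look for a parametrisation
$$\Pi_\epsilon:\qquad X=\xi e^{A},\quad Y=\eta e^{-A},\quad u=\sigma+U,$$
in which $\phi$ becomes $(\xi,\eta,\sigma)\mapsto(\lambda^\sigma\xi,\lambda^{1-\sigma}\eta,\sigma)$. Here $A$ and $U$ are power series in $\xi,\eta,\epsilon$ that vanish at $\xi=\eta=0$. Put $E=\sigma\xi\partial_\xi+(1-\sigma)\eta\partial_\eta$. The conditions on $A$ and $U$ are
$$U=\mathcal T\kappa,\qquad A=\mathcal T\Big(\mathcal T+\frac\epsilon2\Big)\kappa,\qquad \mathcal T=\frac{\epsilon}{e^{\epsilon E}-1}=E^{-1}\sum_{n\ge0}\frac{B_n}{n!}(\epsilon E)^n,\tag{15}$$
where $B_n$ are the Bernoulli numbers and $\kappa$ is evaluated on $\Pi_\epsilon$. They have a unique formal solution, found degree by degree in $\xi,\eta$.

For $f=\sum f_{njk}(\sigma)\epsilon^n\xi^j\eta^k$, define
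$$\|f\|=\sum\sup_\sigma|f_{njk}|\;\rho^{n+j+k}\,\frac{(j+k)!}{(n+j+k)!}.$$
This norm is submultiplicative, and $\xi,\eta,\epsilon$ have norm $\rho$. The eigenvalue of $E$ on $\xi^j\eta^k$ has modulus between $(j+k)/4$ and $j+k$. Hence $\|\epsilon E\|\le\rho$, and $\|\mathcal T\|\le8$ for $\rho\le1$.

Since $\kappa$ vanishes at $X=Y=0$, the right-hand sides of (15) and their Lipschitz constants are $O(\rho)$ on a fixed small ball. For small $\rho$ the contraction principle gives a solution of finite norm. Finally $(n+j+k)!/(j+k)!\le2^{n+j+k}n!$, so $A$ and $U$ are Gevrey for $|\xi|,|\eta|<\rho/4$. Their terms of order zero in $\epsilon$ define a local biholomorphism $\Pi_0$, which transforms $E$ into $L$.

On the line $X=Y=0$ every bracket $\{f,p\}$ vanishes, so $\Psi(u)=u$ there. Let $g(u)$ be the restriction of $\psi$ to this line. It is a series in $\epsilon$ with polynomial coefficients. By (7) and the uniqueness of the solution of (15),
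$$\Psi\circ\Pi_0(\xi,\eta,\sigma)=\Pi_\epsilon(\xi e^{g(\sigma)},\eta e^{-g(\sigma)},\sigma).\tag{16}$$

We can compute $g$ exactly, because the mapping is linearisable on $Y=0$ (limits of this kind were studied in [19]). There $y=1/x$ satisfies $(y\bar y-1)(y\underline y-1)=P_{cd}(y)$. With the notation $[s]=2\epsilon^{-1}\sinh(\epsilon s/2)$, its solutions are
$$y=\frac1{\xi_*}+W+V\xi_*,\qquad W=\frac{[\gamma+\delta][\gamma-\delta]}{[\sigma]^2},\qquad V=\frac{\prod_{\pm\pm}[\sigma\pm\gamma\pm\delta]}{[\sigma]^2[2\sigma]^2},\tag{17}$$
where $\bar\xi_*=\lambda^\sigma\xi_*$. To check this, put $\tau=\lambda^\sigma+\lambda^{-\sigma}$ and substitute
$$\bar y+\underline y=2W+\tau(y-W),\qquad \bar y\underline y=W^2+\tau W(y-W)+(y-W)^2+(\tau^2-4)V.$$
By uniqueness, (17) with $\xi_*=\lambda^{\sigma/2}\xi$ is the restriction of $\Pi_\epsilon$ to $\eta=0$. Let $W_0,V_0$ denote the values at $\epsilon=0$. Then on $\Pi_0$, at $\eta=0$,
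$$1/X=\xi^{-1}+W_0+V_0\xi,\qquad u/X=\sigma(\xi^{-1}-V_0\xi).$$

Consider now $\Psi(1/x)$ on $Y=0$. Its coefficients lie in $X^{-1}\mathcal A$. They are regular at $X=\infty$, because $1/x=\hat r-h\hat\nu/2$. On $Y=0$ the functions $H_\infty^m$ and $uH_\infty^m$ form a basis of $\mathcal A$ over the polynomials in $X$. On the other hand, $H_\infty^m$ and $\nu H_\infty^m$ form a basis of $\mathcal B$ over the power series in $r$. Comparing the two, we get
$$\Psi(1/x)=e_0+e_1/X+e_2\,u/X,$$
where the $e_i$ are series in $\epsilon$ with coefficients polynomial in $H_\infty$. On $Y=0$ the function $H_\infty$ is conserved by (4), and it equals $\sigma^2-2\gamma^2-2\delta^2$. So the $e_i$ are even in $\sigma$.

The coefficients of $\xi^{-1}$ and $\xi$ in (16) give
$$e_1+\sigma e_2=\lambda^{-\sigma/2}e^{-g(\sigma)},\qquad (e_1-\sigma e_2)V_0=V\lambda^{\sigma/2}e^{g(\sigma)}.$$
The first relation is polynomial in $\sigma$ at each order, so we may change $\sigma$ into $-\sigma$ in it. We obtain the first of the equations
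$$g(\sigma)+g(-\sigma)=\log\frac{V_0}{V},\qquad g(\sigma;\alpha,\beta,\gamma,\delta)=-g(1-\sigma;\gamma,\delta,\alpha,\beta).\tag{18}$$
The second holds because the symmetry $x\to z/x$ preserves $\omega$, and so commutes with $\Psi$ by uniqueness.

Equations (18) determine $g$. Indeed, the difference of two solutions is odd about both $\sigma=0$ and $\sigma=1$, and a polynomial with this property is zero. In terms of Bernoulli polynomials the solution is
$$g=\sum_{n\ge1}\frac{B_{2n}\,\epsilon^{2n}}{2n\,(2n+1)!}\,\Gamma_n(\sigma),\tag{19}$$
$$\Gamma_n=4^n\sum_{\pm\pm}\left[B_{2n+1}\Big(\frac{\sigma\pm\gamma\pm\delta}{2}\Big)+B_{2n+1}\Big(\frac{\sigma+1\pm\alpha\pm\beta}{2}\Big)\right]-2(1+4^n)B_{2n+1}(\sigma).$$
This is verified with the expansion $\log([s]/s)=\sum_{n\geq1} B_{2n}(\epsilon s)^{2n}/(2n\,(2n)!)$ and the identities
$$B_{2n+1}(1-s)=-B_{2n+1}(s),\qquad B_{2n+1}(s)+B_{2n+1}(-s)=-(2n+1)s^{2n}.$$
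As a check, take $\alpha=\gamma$ and $\beta=\delta$, where $x=\sqrt z$ solves both equations [3]. Then (9) vanishes on this solution, and (19) gives $g(\frac12)=0$.

Locally uniformly in complex $s$ one has [20]
$$B_{2n+1}(s)=(-1)^{n+1}\frac{2\,(2n+1)!}{(2\pi)^{2n+1}}\big(\sin2\pi s+o(1)\big),$$
and also $B_{2n}\sim(-1)^{n+1}2(2n)!/(2\pi)^{2n}$. The coefficient of $\epsilon^{2n}$ in $g$ is therefore
$$\frac8\pi\,\frac{(2n-1)!}{(2\pi^2)^{2n}}\Big(\sin\pi\sigma\,\big(\cos\pi\gamma\cos\pi\delta-\cos\pi\alpha\cos\pi\beta-\cos\pi\sigma\big)+o(1)\Big).\tag{20}$$
Thus $g$ is Gevrey. By (16), $\psi$ and $\Psi(u)$ are Gevrey on a polydisc around $(X,Y,u)=(0,0,\frac12)$.

We now use the weights. After multiplication by $(\Delta D)^{n+1}$, the coefficients of $\epsilon^n$ in $\psi$ and $\Psi(u)$ are polynomials in $X,Y,u$ of degree $O(n)$. By Cauchy's estimates, a polynomial of degree $N$ is bounded on any compact set by $C^N$ times its maximum on a given polydisc. Hence $\Psi$ is Gevrey wherever $\Delta D\neq0$.

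The remaining points of $M$ lie on the divisors $D=0$ and $r=0$. Near such a point the coefficients of $\Psi$ are holomorphic in the appropriate patch. They satisfy the Gevrey bound on the boundaries of small discs whose boundaries avoid the divisor, and so inside by the maximum principle. The bound for $R_n$ follows from (14) and Cauchy's estimate $|L^jf|\le C^jj!\sup|f|$.

Conversely, suppose that $(\sup|R_n|/(2n)!)^{1/n}\to0$ on some open set. Applying $\cosh(\epsilon L/2)$ to (14) gives the same property for the coefficients of $\psi$ on a smaller set. The polynomial inequality carries it to a neighbourhood of $X=Y=0$, and hence to $g$. This contradicts (20), whose leading term is not identically zero for any value of the parameters. Statement (II) is proved.

For (III), let $\Psi_N$ be the sum of the terms of order less than $N$ in one of the charts. If $\rho$ is small, (II) gives $\Psi_N={\rm id}+O(\epsilon)$ for $|\epsilon|\le\rho/N$, uniformly in $N$. On this disc $\phi\circ\Psi_N$ and $\Psi_N\circ e^{\epsilon L}$ are bounded and holomorphic in $\epsilon$. By (7), their difference vanishes to order $N$ at $\epsilon=0$. The same is true of the truncations in two overlapping charts. Schwarz's lemma bounds these differences by $C(N|\epsilon|/\rho)^N$, which is at most $Ce^{-N}$ for $N=\lfloor\rho/(e|\epsilon|)\rfloor$.

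Since $\phi$ is holomorphic on $\mathbb M$ and is the identity at $\epsilon=0$, its local Lipschitz constant at fixed $\epsilon$ is $1+O(\epsilon)$ near $\mathcal C$. By induction on $j$, the orbit remains near $\mathcal C$ and the accumulated error is at most $C(T/|\epsilon|)e^{CT}e^{-N}$. This proves (III). Note that $\Psi_*$ is close to the identity and hence locally invertible. So the estimate applies to all orbits of (1) that start near an interior point of $\mathcal C$, as long as the corresponding continuous solution stays in $\mathcal C$.

Finally we consider the asymmetric $q$-P$_{\rm VI}$, equation (14) of [3], whose continuous limit was there expected to be P$_{\rm VI}$. Written as a single three-point mapping, it is (1) with the zeros and poles of the right-hand side moved to
$$-ze^{\epsilon(-\theta'\pm\alpha)},\quad ze^{\epsilon(\theta'\pm\beta)}\qquad\text{and}\qquad -e^{\epsilon(-\theta\pm\gamma)},\quad e^{\epsilon(\theta\pm\delta)}.$$
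The two additional parameters $\theta,\theta'$ change sign at every step. We keep $X$ and $Y$, but now define
$$u=\frac1\epsilon\log\frac{x}{\underline x}-\Lambda,\qquad \Lambda=\frac2\Delta\big(\theta X(1-Y^2)+\theta'Y(1-X^2)\big).$$
The function $\Lambda$ equals $\pm2\theta$ at $X=\pm1$ and $\pm2\theta'$ at $Y=\pm1$. The singular points therefore occupy the same positions in $(X,u)$ as before, and we use the same main patch. At the ends the shift by $\Lambda$ is a regular translation of $\nu$, which is exact, and we conjugate (6) and $G$ by it. This gives two spaces $\mathbb M_\pm$, one for each parity.

To first order the equation gives $\epsilon^{-1}\log(\bar x\underline x/x^2)=-2\Lambda$. Since $\Lambda$ changes sign at the next step, $\bar u=u$ at $\epsilon=0$. The first case of the confinement argument thus applies as before. The computation (10) also holds, with $\log x-\epsilon\theta$ in place of $\log x$, and with $\epsilon^{-1}\log(x/\underline x)-2\theta$ in place of $u$. The latter differs from $u$ by a multiple of $\ell$. So $\phi$ maps $\mathbb M_\pm$ holomorphically to $\mathbb M_\mp$, and it preserves $\omega$ for the same reason as above.

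The construction yields unique regular formal maps $\Psi_\pm:M\to\mathbb M_\pm$ preserving $t$ and $\omega$. Rigidity, applied to $\Psi_\mp^{-1}\circ\phi\circ\Psi_\pm\circ e^{-\epsilon L}$, gives
$$\phi\circ\Psi_\pm=\Psi_\mp\circ e^{\epsilon L}.$$
The asymmetric equation is therefore also conjugate, to all orders, to P$_{\rm VI}$ with parameters $\alpha,\beta,\gamma,\delta$. Its additional parameters enter only through the transformation. We have proved the estimates (II) and (III) for the symmetric equation only. Their extension to the asymmetric one, and the Borel summability of $\Psi$, are left open.
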